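\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathsf D}
\newcommand{\V}{\mathbb V}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\zero}{\hat 0}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Canonical bases of diamonds and negative coefficients]
{Canonical bases of diamonds and negative Kazhdan-Lusztig coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti, Caselli and Marietti extended Kazhdan-Lusztig theory from Coxeter groups to the posets called diamonds. We show that the nonnegativity theorem does not extend with it, even for diamonds which avoid $K_{3,2}$. We attach a diamond to every finite family of subsets of a cube and compute its Kazhdan-Lusztig polynomials by means of a bar involution. For subsets of a square we obtain a signed count of ballot paths, and we determine exactly when it has a negative coefficient.
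\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{KL79} Kazhdan and Lusztig attached polynomials $R_{x,y}$ and $P_{x,y}$ to each pair of elements of a Coxeter group, and conjectured that $P_{x,y}$ has nonnegative coefficients. They proved this for Weyl groups in \cite{KL80}, and the general case is a theorem of Elias and Williamson \cite{EW14}. The passage from $R$ to $P$ makes sense in Stanley's much broader setting \cite{St92}. There nonnegativity has also been established for polytopes \cite{Ka04} and for matroids \cite{BHMPW}. Each of these proofs rests on a form of Hodge theory.

A purely order-theoretic approach to Kazhdan-Lusztig polynomials was developed by Brenti, Caselli and Marietti. They showed in \cite{BCM06a} that any special matching of a lower Bruhat interval may replace multiplication by a simple reflection in the recursion for $R_{x,y}$. An important input is that the Bruhat order avoids the bipartite graph $K_{3,2}$. In \cite{BCM06b} they isolated a class of posets, the \emph{diamonds}, on which this recursion gives the same answer for all choices of special matchings. Every Coxeter group is a diamond. Every diamond has Kazhdan-Lusztig polynomials depending only on its order relation, and these give rise to representations of a Hecke algebra. The theory was later extended to zircons \cite{Ma07} and pircons \cite{Ma19}, where the polynomials may depend on choices.

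This leaves a basic question: \emph{do the Kazhdan-Lusztig polynomials of a diamond have nonnegative coefficients?} A positive answer would mean that the theorem of Elias and Williamson follows from the axioms of special matchings alone. Negative coefficients are known in other extensions of the theory, such as that for quasiparabolic sets \cite{Ma16}. They are also easy to produce for zircons with chosen matchings, by an example which is not a diamond (Remark~\ref{rem:zircon}). For diamonds we have found neither an answer nor a stated conjecture in the literature.

In this paper we answer the question in the negative. We first construct a poset $\D(\A)$ from any finite family $\A$ of subsets of a cube $\{0,1\}^T$, and prove that it is a diamond (Theorem~\ref{thm:diamond}). We then study the bar involution and the canonical basis of the free module on $\D(\A)$. Using analogs of the Bott-Samelson elements of Deodhar \cite{De90}, we show that the Kazhdan-Lusztig polynomials are determined by the sizes of the coordinate projections of $\A$, through a short recursion (Theorem~\ref{thm:recursion}).

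For $|T|=2$ we solve this recursion. Given integers $a\geq1$ and $0\leq j\leq 2a$, we obtain a diamond with top element $y$ such that
\[
P_{\zero,y}(q)=\sum_{p}\ep_{j+1}(p)\,q^{d(p)}.
\]
Here $p$ runs over the ballot paths with $a+j+1$ steps, $\ep_i(p)=\pm1$ is the $i$-th step, and $d(p)$ is the number of down steps (Theorem~\ref{thm:ballot}). This polynomial has a negative coefficient exactly when $j$ is odd and $j\geq a+1$, or $j$ is even and $j\geq a+3$ (Theorem~\ref{thm:sign}). The first instance is a diamond of rank $9$ with
\[
P_{\zero,y}(q)=1+3q+q^2-q^3.
\]
It belongs to an infinite series of diamonds which avoid $K_{3,2}$, and in which the coefficient $\mu(x,y)$ is minus the square of a Catalan number (Theorem~\ref{thm:main}). Thus the counterexamples satisfy both the coherence axiom of \cite{BCM06b} and the avoidance property of \cite{BCM06a}. We also show that negative coefficients occur in every degree at least $3$, and that the number of sign changes is unbounded.

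In all of our diamonds the coefficient of $q$ is nonnegative (Proposition~\ref{prop:linear}). We do not know whether the coefficients of $q$ and $q^2$ are nonnegative in every diamond, nor whether $9$ is the least rank of a counterexample.

The paper is organized as follows. In \S\ref{sec:diamonds} we collect the definitions and the known results that we need. In \S\ref{sec:cube} we construct the posets $\D(\A)$ and prove that they are diamonds. In \S\ref{sec:bar} we compute their canonical bases, and in \S\ref{sec:negative} we deduce the results on negative coefficients.

\section{Diamonds}\label{sec:diamonds}

\subsection{Special matchings}
All posets in this paper are graded, with a least element $\zero$ and finite lower intervals. We write $\rho$ for the rank function, $\rho(x,y)=\rho(y)-\rho(x)$, and $x\lessdot y$ if $y$ covers $x$. The elements covered by $y$ are called the \emph{coatoms} of $y$.

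A \emph{special matching} of a poset is an involution $M$ of it such that for each $x$ one of $x,Mx$ covers the other, and
\[
x\lessdot x',\quad Mx\neq x'\quad\Longrightarrow\quad Mx\leq Mx'.
\]
A special matching of an element $y$ means a special matching of $[\zero,y]$.

\begin{lemma}\label{lem:coatoms}
Let $M$ be a special matching and let $x<Mx$. Then the coatoms of $Mx$ are $x$ and the elements $Mu$ with $u\lessdot x$ and $u<Mu$.
\end{lemma}

\begin{proof}
If $u\lessdot x$ and $u<Mu$, then $Mu\neq x$. Hence $Mu\leq Mx$, and this is a covering relation by ranks. Conversely, let $z\lessdot Mx$ with $z\neq x$. Then $Mz\neq Mx$, so $Mz\leq x$. Since $\rho(Mz)=\rho(x)\pm1$, the element $u=Mz$ satisfies $u\lessdot x$ and $u<Mu=z$.
\end{proof}

\begin{lemma}{\rm(\cite{BCM06a}; cf. \cite[\S3]{Ma19})}\label{lem:orbit}
Let $M,N$ be special matchings of $y$. Each orbit of the group $\langle M,N\rangle$ has even size $2m$ and a least element $u$. It is the union of two chains
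\[
u\lessdot Mu\lessdot NMu\lessdot\cdots\qquad\text{and}\qquad u\lessdot Nu\lessdot MNu\lessdot\cdots
\]
of $m$ steps each, which meet only at their endpoints.
\end{lemma}

In particular, $MNx=NMx$ if and only if the orbit of $x$ has size $2$ or $4$.

\begin{definition}{\rm(\cite[\S3]{BCM06b}; cf. \cite[\S4]{Ma19})}
Two special matchings $M,N$ of $y$ are \emph{strictly coherent} if the size of every orbit of $\langle M,N\rangle$ divides the size of the orbit of $y$. They are \emph{coherent} if they are joined by a sequence of special matchings of $y$ in which consecutive terms are strictly coherent. A poset is a \emph{diamond} if every $y\neq\zero$ has a special matching, and any two special matchings of $y$ are coherent.
\end{definition}

If $M$ and $N$ commute and $My\neq Ny$, then the orbit of $y$ has size $4$, so $M$ and $N$ are strictly coherent.

A poset \emph{avoids $K_{3,2}$} if any two distinct elements have at most two common lower covers and at most two common upper covers.

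\subsection{Kazhdan-Lusztig polynomials}

\begin{theorem}{\rm(\cite{BCM06b})}\label{thm:BCM}
Let $D$ be a diamond.

$(1)$ There is a unique family of polynomials $R_{x,y}\in\Z[q]$ with $R_{y,y}=1$ and $R_{x,y}=0$ for $x\not\leq y$, such that for every $y\neq\zero$, every special matching $M$ of $y$ and every $x\leq y$,
\begin{equation}\label{eq:R}
R_{x,y}=\begin{cases}R_{Mx,My}&\text{if }Mx<x,\\
(q-1)R_{x,My}+qR_{Mx,My}&\text{if }Mx>x.\end{cases}
\end{equation}

$(2)$ There is a unique family of polynomials $P_{x,y}\in\Z[q]$, $x\leq y$, with $P_{y,y}=1$ and $\deg P_{x,y}<\rho(x,y)/2$ for $x<y$, such that
\begin{equation}\label{eq:P}
q^{\rho(x,y)}P_{x,y}(q^{-1})=\sum_{x\leq z\leq y}R_{x,z}(q)P_{z,y}(q).
\end{equation}

$(3)$ A Coxeter group with its Bruhat order is a diamond, and in this case $R_{x,y}$ and $P_{x,y}$ are the polynomials of \cite{KL79}.
\end{theorem}

When $\rho(x,y)$ is odd, $\mu(x,y)$ denotes the coefficient of $q^{(\rho(x,y)-1)/2}$ in $P_{x,y}$. In a Boolean lattice, \eqref{eq:R} gives $R_{x,y}=(q-1)^{\rho(x,y)}$, and then \eqref{eq:P} gives $P_{x,y}=1$.

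\begin{remark}\label{rem:zircon}
Without coherence, negative coefficients appear at once. Take the Boolean lattice of rank $3$ with top element $c$. Add an element $c'$ with the same coatoms as $c$, and an element $y$ covering $c$ and $c'$. A coordinate matching of $[\zero,c]$, together with $c'\leftrightarrow y$, is a special matching $M$ of $y$. Computed with this $M$, the polynomial $P_{x,y}$ is $1-q$ for the atom $x=M\zero$, and it is $1$ for the other two atoms. The answer depends on $M$, so this poset is not a diamond.
\end{remark}

\section{Diamonds from subsets of a cube}\label{sec:cube}

\subsection{The posets $\D(\A)$}
Let $T$ and $\Gamma$ be finite sets, whose elements we call \emph{coordinates} and \emph{colors}. Let $\A=(\A_\gamma)_{\gamma\in\Gamma}$ be a family of nonempty subsets of $\{0,1\}^T$. For $S\subseteq T$ let $\A_\gamma|_S\subseteq\{0,1\}^S$ be the projection of $\A_\gamma$, and set
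\[
\A(S)=\bigsqcup_{\gamma\in\Gamma}\A_\gamma|_S,\qquad c(S)=|\A(S)|,\qquad \ell(S)=|S|+c(S).
\]
Thus an element of $\A(S)$ is a point of $\{0,1\}^S$ together with a color. For $U\subseteq S$ we have a color-preserving surjection $\A(S)\to\A(U)$, written $\xi\mapsto\xi|_U$. Note that $\A(\emptyset)=\Gamma$.

\begin{definition}
Let $\D(\A)$ be the set of pairs $(S,Z)$ with $S\subseteq T$ and $Z\subseteq\A(S)$, ordered by
\[
(U,Y)\leq(S,Z)\quad\Longleftrightarrow\quad U\subseteq S\ \text{ and }\ Y\subseteq Z|_U.
\]
We write $y_S=(S,\A(S))$, so that $y_T$ is the top element.
\end{definition}

\begin{lemma}\label{lem:covers}
$(1)$ The poset $\D(\A)$ is graded by $\rho(S,Z)=|S|+|Z|$. The coatoms of $(S,Z)$ are the pairs $(S,Z\setminus\{\xi\})$ for $\xi\in Z$, and the pairs $(S\setminus\{i\},Z|_{S\setminus\{i\}})$ for those $i\in S$ such that the projection to $S\setminus\{i\}$ is injective on $Z$.

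$(2)$ The interval $[\zero,(S,Z)]$ is $\D(\A')$, where $\A'$ is the family of nonempty color classes of $Z$, regarded as subsets of $\{0,1\}^S$.
\end{lemma}

\begin{proof}
The listed pairs lie below $(S,Z)$ and have $\rho$ smaller by one. Let $(U,Y)\leq(S,Z)$. Delete elements of $Z$ one at a time until the remaining set projects bijectively onto $Y$. Then delete the coordinates in $S\setminus U$ one at a time. This gives a chain from $(S,Z)$ to $(U,Y)$ made of steps of the listed kinds, which proves (1). Part (2) is immediate from the definition.
\end{proof}

The atoms of $\D(\A)$ are $a_i=(\{i\},\emptyset)$ for $i\in T$, and $a_\gamma=(\emptyset,\{\gamma\})$ for $\gamma\in\Gamma$. We say that $i$ \emph{splits} $\gamma$ if the $i$-th coordinate takes both values on $\A_\gamma$. In this case exactly two elements cover both $a_i$ and $a_\gamma$. We denote them by $a_{i,\gamma}^0$ and $a_{i,\gamma}^1$, according to the value of the $i$-th coordinate.

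\begin{lemma}\label{lem:twins}
Suppose that two distinct elements of $\D(\A)$ of rank at least $2$ have the same coatoms. Then they are $a_{i,\gamma}^0$ and $a_{i,\gamma}^1$ for some $i$ which splits $\gamma$.
\end{lemma}

\begin{proof}
We recover an element $(S,Z)$ of rank at least $2$ from its coatoms, using Lemma~\ref{lem:covers}. We have $Z=\emptyset$ if and only if all coatoms have empty second component. In this case $S$ is the union of their first components.

Let $Z\neq\emptyset$. Then $S$ is the largest first component of a coatom, and $|Z|$ is determined by the rank. If $|Z|\geq2$, then $Z$ is the union of the second components of the coatoms with first component $S$. If $Z=\{\xi\}$, then the coatoms determine $\xi|_{S\setminus\{i\}}$ for every $i\in S$. This determines $\xi$ unless $|S|=1$, and when $|S|=1$ it determines the color of $\xi$.
\end{proof}

\subsection{Coherence}
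For $\xi\in\A(T)$ we define
\[
M_\xi(S,Z)=(S,\,Z\,\triangle\,\{\xi|_S\}),
\]
where $\triangle$ is the symmetric difference. Call a coordinate $i$ \emph{inert} if it splits no color. For such $i$ the projection $\A(S\cup\{i\})\to\A(S)$ is bijective for every $S$. So $\D(\A)$ is the product of a smaller poset with a two-element chain, and we let $M_i$ be the involution which changes the second factor. We call the $M_\xi$ and the $M_i$ the \emph{standard matchings}.

\begin{lemma}\label{lem:standard}
The standard matchings are special matchings of $y_T$, and they take pairwise distinct values at $y_T$. If $y_T\neq\zero$, there is at least one of them.
\end{lemma}

\begin{proof}
That $M_i$ is special is clear from the product decomposition. Let $M=M_\xi$, and let $x\lessdot x'=(S,Z)$ with $Mx\neq x'$. If $x=(S,Z\setminus\{\eta\})$, then $\eta\neq\xi|_S$, and so $Mx\lessdot Mx'$.

Otherwise $x=(U,Z|_U)$, where the projection to $U$ is injective on $Z$. If $\xi|_S\in Z$, then by injectivity $Mx=(U,(Z\setminus\{\xi|_S\})|_U)\leq Mx'$. If $\xi|_S\notin Z$, then the second component of $Mx$ is contained in $(Z\cup\{\xi|_S\})|_U$, and again $Mx\leq Mx'$. Hence $M_\xi$ is special.

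The values at $y_T$ are distinct by inspection. For the last claim, note that every coordinate is inert if $\Gamma=\emptyset$.
\end{proof}

The next lemma reduces commutation of special matchings to a test at the bottom of the poset. Its proof adapts an argument used for Coxeter groups in \cite{BCM06a}.

\begin{lemma}\label{lem:commute}
Let $M,N$ be special matchings of $\D(\A)$ which do not commute. Then $MN\zero\neq NM\zero$, and $\{M\zero,N\zero\}=\{a_i,a_\gamma\}$ for some $i$ which splits $\gamma$.
\end{lemma}

\begin{proof}
Choose $u$ of least rank with $MNu\neq NMu$. By Lemma~\ref{lem:orbit}, $u$ is the least element of an orbit of size at least $6$. Thus $u\lessdot Mu\lessdot NMu$ and $u\lessdot Nu\lessdot MNu$. Applying Lemma~\ref{lem:coatoms} twice, we see that the coatoms of $NMu$ are $Mu$, $Nu$, and the elements $NMz$ with
\[
z\lessdot u,\qquad z<Mz<NMz.
\]
For such $z$ we have $MNz=NMz$ by the choice of $u$, and comparing ranks gives $z<Nz<MNz$. The same holds with $M$ and $N$ exchanged. Hence the distinct elements $NMu$ and $MNu$ have the same coatoms.

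By Lemma~\ref{lem:twins} they are $a_{i,\gamma}^0$ and $a_{i,\gamma}^1$, for some $i$ which splits $\gamma$. These have rank $2$, so $u=\zero$. Their coatoms $a_i$ and $a_\gamma$ are therefore $M\zero$ and $N\zero$, in some order.
\end{proof}

\begin{theorem}\label{thm:diamond}
For every family $\A$, the poset $\D(\A)$ is a diamond.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:covers}(2) it suffices to treat the top element $y=y_T$, and we may assume $y\neq\zero$. It has a special matching by Lemma~\ref{lem:standard}. A standard matching sends $\zero$ to some $a_\gamma$, or to $a_i$ with $i$ inert. So the standard matchings commute with each other by Lemma~\ref{lem:commute}. As they take distinct values at $y$, they are pairwise strictly coherent.

It remains to show that an arbitrary special matching $N$ of $y$ is strictly coherent with a standard one. Let $\mathcal C$ be the set of standard matchings which commute with $N$. If $|\mathcal C|\geq2$, then some $M\in\mathcal C$ has $My\neq Ny$, and we are done. We assume from now on that $|\mathcal C|\leq1$.

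Suppose first that $N\zero$ is some $a_\gamma$, or is $a_i$ with $i$ inert. By Lemma~\ref{lem:commute}, $\mathcal C$ contains all standard matchings. Hence $c(T)\leq1$, so all coordinates are inert, and $\rho(y)=|\mathcal C|=1$. Then $N$ is the only special matching of $y$.

Suppose now that $N\zero=a_i$, where $i$ is not inert. By Lemma~\ref{lem:commute}, $\mathcal C$ contains $M_k$ for every inert $k$, and $M_\xi$ for every $\xi$ whose color is not split by $i$. Let $\gamma$ be a color split by $i$. By Lemma~\ref{lem:coatoms}, $Na_\gamma$ covers $a_\gamma$ and $a_i$, so $Na_\gamma=a_{i,\gamma}^{\ep}$ for some $\ep\in\{0,1\}$. If $\xi\in\A_\gamma$ and $\xi_i=\ep$, then
\[
M_\xi N\zero=a_{i,\gamma}^\ep=NM_\xi\zero,
\]
and so $M_\xi\in\mathcal C$ by Lemma~\ref{lem:commute}. Since $|\mathcal C|\leq1$, we conclude that there is only one color $\gamma$, that no coordinate is inert, and that exactly one point $\xi\in\A_\gamma$ has $\xi_i=\ep$.

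We claim that $T=\{i\}$. Otherwise choose $k\neq i$. This coordinate splits $\gamma$, so we may put $u=a_{k,\gamma}^{1-\xi_k}$. The coatoms of $u$ are $a_\gamma$ and $a_k$, and by Lemma~\ref{lem:coatoms}
\[
Na_\gamma=a_{i,\gamma}^\ep,\qquad Na_k=(\{i,k\},\emptyset).
\]
Neither of these is $u$, so $Nu>u$. By Lemma~\ref{lem:coatoms} again, $Nu$ is an element of rank $3$ which covers $u$, $a_{i,\gamma}^\ep$ and $(\{i,k\},\emptyset)$. Thus $Nu=(\{i,k\},\{\eta\})$ with $\eta_i=\ep$ and $\eta_k=1-\xi_k$. Now $\eta$ is the projection of a point of $\A_\gamma$ which differs from $\xi$ and has $i$-th coordinate $\ep$. This contradiction proves the claim.

Therefore $\A_\gamma=\{0,1\}$, and $\D(\A)$ has six elements. One of the two standard matchings, say $M$, does not commute with $N$. Then $\langle M,N\rangle$ has an orbit of size at least $6$, which is the whole poset. So $M$ and $N$ are strictly coherent.
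\end{proof}

\begin{proposition}\label{prop:K32}
Suppose that $T=\{1,2\}$ and that $\A_\gamma=\{0,1\}^2$ for at most one color $\gamma$. Then $\D(\A)$ avoids $K_{3,2}$.
\end{proposition}

\begin{proof}
Let $x=(S,Z)$ and $x'=(S',Z')$ be distinct elements of the same rank. We use Lemma~\ref{lem:covers} throughout.

We first count common lower covers. If $S\neq S'$, such a cover has first component $S\cap S'$, and its second component is the projection of $Z$ or of $Z'$. So there is at most one. If $S=S'$, there is at most one with first component $S$, and at most one with first component $S\setminus\{i\}$ for each $i\in S$. Suppose that there are three. Then $S=T$, we have $Z=Z_0\sqcup\{\xi\}$ and $Z'=Z_0\sqcup\{\xi'\}$, and for $i=1,2$ the sets $Z$ and $Z'$ project injectively onto the same subset of $\A(\{i\})$. This gives $\xi|_{\{i\}}=\xi'|_{\{i\}}$ for $i=1,2$. Hence $\xi=\xi'$, a contradiction.

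Next let $(V,X)$ be a common upper cover. If $S=S'$, then $(V,X)=(S,Z\cup Z')$. If $S\neq S'$, then $V=S\cup S'$, and up to symmetry there are two cases.

In the first case $S=S'\sqcup\{i\}$. Then $X=Z\sqcup\{\xi\}$, where $\xi$ projects to the unique element of $Z'\setminus Z|_{S'}$. There are at most two such $\xi$.

In the second case $S=\{1\}$ and $S'=\{2\}$, and $X$ projects bijectively onto both $Z$ and $Z'$. A color class of $X$ with at most one element is determined by $Z$ and $Z'$. A color class with two elements is one of the two diagonals of the square, and both diagonals are available for at most one color. So there are at most two choices of $X$.
\end{proof}

\section{A bar involution and canonical bases}\label{sec:bar}

\subsection{A bar involution}
Let $v$ be an indeterminate. We put $q=v^2$ and $\beta=v+v^{-1}$, and we write $\overline f(v)=f(v^{-1})$. Let $\V$ be the free $\Z[v,v^{-1}]$-module with basis $\{m_x\mid x\in\D(\A)\}$. We define an additive map $\psi\colon\V\to\V$ and elements $C_y\in\V$ by
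\[
\psi(fm_y)=\overline f\,\sum_{x\leq y}v^{\rho(x,y)}R_{x,y}(v^{-2})\,m_x,\qquad
C_y=\sum_{x\leq y}v^{-\rho(x,y)}P_{x,y}(v^2)\,m_x.
\]
Equation \eqref{eq:P} at $q=v^{-2}$ says that $\psi(C_y)=C_y$. Since the $C_y$ form a basis of $\V$, the map $\psi$ is an involution. We call it the \emph{bar involution}, and we call $\{C_y\}$ the \emph{canonical basis}. The following is the usual uniqueness statement (cf. \cite{KL79}, \cite[Lemma 24.2.1]{Lu94}).

\begin{lemma}\label{lem:unique}
The element $C_y$ is the only $\psi$-invariant element of $m_y+\sum_xv^{-1}\Z[v^{-1}]\,m_x$.
\end{lemma}

\begin{proof}
It lies in this set by the degree bound on $P_{x,y}$. Suppose that the difference of two such elements is nonzero, and let $x$ be maximal in its support. As $\psi$ is unitriangular, the coefficient $f$ of $m_x$ satisfies $\overline f=f$. This is impossible for $0\neq f\in v^{-1}\Z[v^{-1}]$.
\end{proof}

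For $\xi\in\A(T)$ we define a linear operator $H_\xi$ on $\V$ by
\[
H_\xi m_x=\begin{cases}m_{M_\xi x}&\text{if }M_\xi x>x,\\
m_{M_\xi x}+(v-v^{-1})m_x&\text{if }M_\xi x<x.\end{cases}
\]
It is invertible, with $H_\xi^{-1}=H_\xi-(v-v^{-1})$. We set $\Theta_\xi=H_\xi+v^{-1}$.

\begin{lemma}\label{lem:theta}
We have $\psi H_\xi=H_\xi^{-1}\psi$, and hence $\psi\Theta_\xi=\Theta_\xi\psi$.
\end{lemma}

\begin{proof}
Write $M=M_\xi$ and $H=H_\xi$, and let $y=(S,Z)$ satisfy $My<y$. Then $\xi|_S\in Z$. So $M$ preserves $[\zero,y]$, and it restricts to a standard matching of this interval (see Lemma~\ref{lem:covers}(2)). Put $r_{x,y}=v^{\rho(x,y)}R_{x,y}(v^{-2})$. By \eqref{eq:R} we have
\[
r_{x,y}=\begin{cases}r_{Mx,My}&\text{if }Mx<x,\\ r_{Mx,My}-(v-v^{-1})r_{x,My}&\text{if }Mx>x.\end{cases}
\]
For $x\not\leq y$ all terms vanish. These identities say that $\psi(m_y)=H^{-1}\psi(m_{My})$, which is the first assertion on $m_{My}$. It follows that
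\[
\psi(Hm_y)=\psi(m_{My})-(v-v^{-1})\psi(m_y)=\bigl(H-(v-v^{-1})\bigr)\psi(m_y)=H^{-1}\psi(m_y).
\]
This proves the first assertion. The second follows from $H^{-1}+v=H+v^{-1}$.
\end{proof}

\subsection{Canonical bases}
For $U\subseteq T$ we set
\[
e_U=\sum_{Y\subseteq\A(U)}v^{|Y|-c(U)}\,m_{(U,Y)}.
\]

\begin{lemma}\label{lem:BS}
For every $S\subseteq T$, the element
\[
E_S=\sum_{U\subseteq S}v^{-|S\setminus U|}\,\beta^{\,c(S)-c(U)}\,e_U
\]
is $\psi$-invariant.
\end{lemma}

\begin{proof}
The interval $[\zero,(S,\emptyset)]$ is Boolean, so
\[
C_{(S,\emptyset)}=\sum_{U\subseteq S}v^{-|S\setminus U|}m_{(U,\emptyset)}.
\]
Choose $\xi_1,\dots,\xi_{c(S)}\in\A(T)$ projecting bijectively onto $\A(S)$. By Lemma~\ref{lem:theta} it suffices to prove that
\begin{equation}\label{eq:BS}
\Theta_{\xi_1}\cdots\Theta_{\xi_{c(S)}}\,m_{(U,\emptyset)}=\beta^{\,c(S)-c(U)}e_U\qquad\text{for all }U\subseteq S.
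\end{equation}

The span of the $m_{(U,Y)}$ with $U$ fixed is a tensor product of modules of rank two, one for each $\eta\in\A(U)$. Each factor has a basis $n_0,n_1$, which records whether $\eta\notin Y$ or $\eta\in Y$. The operator $\Theta_\xi$ acts only on the factor indexed by $\xi|_U$. There it satisfies
\[
\Theta_\xi n_0=n_1+v^{-1}n_0,\qquad\Theta_\xi(n_1+v^{-1}n_0)=\beta\,(n_1+v^{-1}n_0).
\]
Each of the $c(U)$ factors is acted on at least once, and $e_U$ is the tensor product of the vectors $n_1+v^{-1}n_0$. This gives \eqref{eq:BS}.
\end{proof}

For $f\in\Z[v,v^{-1}]$, let $[f]$ be the unique element of $v^{-1}\Z[v^{-1}]$ such that $f-[f]$ is fixed by $v\mapsto v^{-1}$. Equivalently, $[f]$ is the sum of the terms of negative degree in $f-\overline f$.

\begin{theorem}\label{thm:recursion}
There are unique Laurent polynomials $f_{U,S}$ and $g_{U,S}$, for $U\subseteq S\subseteq T$, such that $f_{S,S}=g_{S,S}=1$, $f_{U,S}\in v^{-1}\Z[v^{-1}]$ for $U\neq S$, $\overline{g_{U,S}}=g_{U,S}$, and
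\begin{equation}\label{eq:rec}
v^{-|S\setminus U|}\,\beta^{\,c(S)-c(U)}=\sum_{U\subseteq V\subseteq S}f_{U,V}\,g_{V,S}.
\end{equation}
We have $C_{y_S}=\sum_{U\subseteq S}f_{U,S}\,e_U$. Consequently, for all $U\subseteq S$ and $Y\subseteq\A(U)$,
\begin{equation}\label{eq:Pf}
P_{(U,Y),\,y_S}(q)=v^{\ell(S)-\ell(U)}f_{U,S}.
\end{equation}
\end{theorem}

\begin{proof}
For $U\neq S$, equation \eqref{eq:rec} reads $f_{U,S}+g_{U,S}=h_{U,S}$, where
\begin{equation}\label{eq:h}
h_{U,S}=v^{-|S\setminus U|}\beta^{\,c(S)-c(U)}-\sum_{U\subsetneq V\subsetneq S}f_{U,V}\,g_{V,S}.
\end{equation}
By induction on $|S\setminus U|$, the unique solution is $f_{U,S}=[h_{U,S}]$ and $g_{U,S}=h_{U,S}-[h_{U,S}]$.

Put $C'_S=\sum_{U\subseteq S}f_{U,S}e_U$. Then \eqref{eq:rec} gives
\[
E_S=C'_S+\sum_{V\subsetneq S}g_{V,S}\,C'_V.
\]
By Lemma~\ref{lem:BS} and induction on $|S|$, the element $C'_S$ is $\psi$-invariant. The coefficient of $m_{(U,Y)}$ in $C'_S$ is $v^{|Y|-c(U)}f_{U,S}$. It equals $1$ if $(U,Y)=y_S$, and it lies in $v^{-1}\Z[v^{-1}]$ otherwise. So $C'_S=C_{y_S}$ by Lemma~\ref{lem:unique}. Finally, \eqref{eq:Pf} follows because $\rho((U,Y),y_S)=\ell(S)-|U|-|Y|$.
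\end{proof}

By Lemma~\ref{lem:covers}(2), Theorem~\ref{thm:recursion} computes every Kazhdan-Lusztig polynomial of $\D(\A)$. We write
\[
P_{U,S}=v^{\ell(S)-\ell(U)}f_{U,S},\qquad G_{U,S}=v^{\ell(S)-\ell(U)}g_{U,S},\qquad P_\A=P_{\emptyset,T}=P_{\zero,y_T}.
\]
In this notation \eqref{eq:rec} becomes
\begin{equation}\label{eq:recq}
(1+q)^{c(S)-c(U)}=\sum_{U\subseteq V\subseteq S}P_{U,V}\,G_{V,S},
\end{equation}
and the coefficients of $G_{V,S}$ are symmetric about the degree $(\ell(S)-\ell(V))/2$.

\begin{corollary}\label{cor:product}
The set of polynomials $P_\A$ is closed under multiplication.
\end{corollary}

\begin{proof}
Let $\A'$ and $\A''$ have disjoint coordinate sets $T',T''$ and disjoint color sets. Extend all points by zero to $T=T'\sqcup T''$, and let $\A$ be the union of the two families. Then $c(S)=c'(S\cap T')+c''(S\cap T'')$. Hence the products $f'_{U\cap T',S\cap T'}f''_{U\cap T'',S\cap T''}$, and the corresponding products of the $g$'s, satisfy the conditions of Theorem~\ref{thm:recursion} for $\A$. By uniqueness, $P_\A=P_{\A'}P_{\A''}$.
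\end{proof}

The final step in the next proof is the argument of Bondy \cite{Bo72} on traces of set systems.

\begin{proposition}\label{prop:linear}
In every $\D(\A)$, the coefficient of $q$ in $P_{x,y}$ is nonnegative for all $x\leq y$.
\end{proposition}

\begin{proof}
It suffices to consider $P_{U,S}$. By \eqref{eq:h} and induction, neither $f_{U,S}$ nor $g_{U,S}$ contains a power of $v$ greater than $c(S)-c(U)-|S\setminus U|$. Since $g_{U,S}$ is fixed by $v\mapsto v^{-1}$, it follows that $q^{|S\setminus U|}$ divides $G_{U,S}$. In particular $P_{U,S}(0)=1$ by \eqref{eq:recq}.

For $V=S\setminus\{i\}$ we have $h_{V,S}=v^{-1}\beta^{c(S)-c(V)}$. So the coefficient of $q$ in $G_{V,S}$ is $1$ if $c(V)<c(S)$, and it is $0$ otherwise. By \eqref{eq:recq}, the coefficient of $q$ in $P_{U,S}$ is therefore $c(S)-c(U)-|I|$, where
\[
I=\{i\in S\setminus U\mid c(S\setminus\{i\})<c(S)\}.
\]
For each $i\in I$, join by an edge two elements of $\A(S)$ of the same color which differ only in the $i$-th coordinate. A cycle in a cube uses each direction an even number of times, so these edges form a forest on $\A(S)$. Each edge lies in one of the $c(U)$ fibers of $\A(S)\to\A(U)$. Hence $|I|\leq c(S)-c(U)$.
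\end{proof}

\section{Negative coefficients}\label{sec:negative}

\subsection{Subsets of a square}
Let $T=\{1,2\}$, and fix integers $a\geq1$ and $0\leq j\leq2a$. We define a family $\A^{a,j}$ with $a$ colors, using the three sets
\[
\{00,11\},\qquad\{00,01,10\},\qquad\{00,01,10,11\}.
\]
If $j\leq a$, we take $a-j$ copies of the first set and $j$ copies of the second. If $j>a$, we take $2a-j$ copies of the second set and $j-a$ copies of the third. In both cases
\begin{equation}\label{eq:c}
c(\emptyset)=a,\qquad c(\{1\})=c(\{2\})=2a,\qquad c(T)=2a+j.
\end{equation}
The diamond $\D(\A^{a,j})$ has rank $2a+j+2$. By Proposition~\ref{prop:K32}, it avoids $K_{3,2}$ when $j\leq a+1$.

A \emph{ballot path} of length $L$ is a sequence $p=(\ep_1(p),\dots,\ep_L(p))\in\{\pm1\}^L$ whose partial sums are nonnegative. Let $\mathcal B_L$ be the set of these paths. We write $d(p)$ for the number of entries equal to $-1$, and $h(p)=L-2d(p)$ for the final height.

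\begin{theorem}\label{thm:ballot}
Let $L=a+j+1$. Then
\[
P_{\A^{a,j}}(q)=\sum_{p\in\mathcal B_L}\ep_{j+1}(p)\,q^{d(p)}.
\]
\end{theorem}

\begin{proof}
For $h\geq-1$ let $\chi_h=(v^{h+1}-v^{-h-1})/(v-v^{-1})$, so that $\chi_{-1}=0$ and $\chi_0=1$. For $h\geq0$ we have
\begin{equation}\label{eq:chi}
\beta\chi_h=\chi_{h+1}+\chi_{h-1},\qquad v^{-1}\chi_h=v^{-h-1}+\chi_{h-1}.
\end{equation}
The first identity shows that $\beta^j=\sum_{p\in\mathcal B_j}\chi_{h(p)}$.

By \eqref{eq:h} and \eqref{eq:c}, for $i=1,2$ we have $f_{\emptyset,\{i\}}=[v^{-1}\beta^a]$. By the second identity in \eqref{eq:chi} we also have
\[
g:=g_{\{i\},T}=v^{-1}\beta^j-[v^{-1}\beta^j]=\sum_{p\in\mathcal B_j}\chi_{h(p)-1}.
\]
Hence $f_{\emptyset,T}=[F]$, where $F=v^{-2}\beta^{a+j}-2g\,[v^{-1}\beta^a]$. We have $\overline g=g$, and $[f]-\overline{[f]}=f-\overline f$ for every $f$. Therefore
\begin{align*}
F-\overline F&=(v^{-2}-v^2)\beta^{a+j}-2g\,(v^{-1}-v)\beta^a\\
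&=(v^{-1}-v)\,\beta^a\,(\beta^{j+1}-2g)\\
&=(v^{-1}-v)\,\beta^a\sum_{p\in\mathcal B_j}\bigl(\chi_{h(p)+1}-\chi_{h(p)-1}\bigr).
\end{align*}
The last sum equals $\sum_{p\in\mathcal B_{j+1}}\ep_{j+1}(p)\chi_{h(p)}$. By \eqref{eq:chi}, multiplication by $\beta^a$ extends these paths by $a$ further steps in all admissible ways. Thus
\[
F-\overline F=\sum_{p\in\mathcal B_L}\ep_{j+1}(p)\,\bigl(v^{-h(p)-1}-v^{h(p)+1}\bigr).
\]
Taking the terms of negative degree, we get $f_{\emptyset,T}=\sum_{p\in\mathcal B_L}\ep_{j+1}(p)v^{-h(p)-1}$. Since $\ell(T)-\ell(\emptyset)=L+1$, the theorem follows from \eqref{eq:Pf}.
\end{proof}

\subsection{Signs of the coefficients}
For $0\leq 2d\leq L$, the number of paths $p\in\mathcal B_L$ with $d(p)=d$ is the ballot number
\[
B(L,d)=\frac{L+1-2d}{L+1}\binom{L+1}{d}.
\]
We put $B(L,d)=0$ for $d<0$. Let $\Cat_n=\frac1{n+1}\binom{2n}{n}$, so that $B(L,\lfloor L/2\rfloor)=\Cat_{\lceil L/2\rceil}$.

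\begin{lemma}\label{lem:coefficient}
Let $L=a+j+1$ and $0\leq 2d\leq L$. The coefficient of $q^d$ in $P_{\A^{a,j}}$ is
\[
B(L,d)-2\sum_{k=1}^{\lceil j/2\rceil}\Cat_{k-1}\,B(L-2k,d-k).
\]
\end{lemma}

\begin{proof}
Let $s_i$ be the sum of $\ep_i(p)$ over all $p\in\mathcal B_L$ with $d(p)=d$. Then $s_1=B(L,d)$, and the required coefficient is $s_{j+1}$ by Theorem~\ref{thm:ballot}.

The number $(s_i-s_{i+1})/2$ counts the paths with $(\ep_i,\ep_{i+1})=(1,-1)$, minus those with $(\ep_i,\ep_{i+1})=(-1,1)$. Exchange the two steps. This matches the paths of the second kind with those paths of the first kind which have positive height after $i-1$ steps. The remaining paths have height $0$ after $i-1$ steps and again after $i+1$ steps. There are none if $i$ is even, and there are $\Cat_{k-1}B(L-2k,d-k)$ of them if $i=2k-1$. Summing over $1\leq i\leq j$ gives the formula.
\end{proof}

\begin{theorem}\label{thm:sign}
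Let $L=a+j+1$ and $n=\lceil L/2\rceil$.

$(1)$ The coefficient of $q^{\lfloor L/2\rfloor}$ in $P_{\A^{a,j}}$ is
\begin{equation}\label{eq:top}
\sum_{k=\lceil j/2\rceil+1}^{n}\Cat_{k-1}\Cat_{n-k}-\sum_{k=1}^{\lceil j/2\rceil}\Cat_{k-1}\Cat_{n-k}.
\end{equation}

$(2)$ The polynomial $P_{\A^{a,j}}$ has a negative coefficient if and only if either $j$ is odd and $j\geq a+1$, or $j$ is even and $j\geq a+3$.
\end{theorem}

\begin{proof}
$(1)$ Take $d=\lfloor L/2\rfloor$ in Lemma~\ref{lem:coefficient}. Then $B(L,d)=\Cat_n$ and $B(L-2k,d-k)=\Cat_{n-k}$. Now use $\Cat_n=\sum_{k=1}^n\Cat_{k-1}\Cat_{n-k}$.

$(2)$ For $1\leq k\leq\lceil j/2\rceil$ and $0\leq2d\leq L$ we have
\[
\frac{B(L-2k,d-k)}{B(L,d)}=\frac{(L-2k)!}{L!}\prod_{i=0}^{k-1}(d-i)(L+1-d-i).
\]
This vanishes for $d<k$. For $k\leq d\leq L/2$, each factor $(d-i)(L+1-d-i)$ is positive and increasing in $d$. By Lemma~\ref{lem:coefficient}, the coefficient of $q^d$ divided by $B(L,d)$ is thus a weakly decreasing function of $d$. So there is a negative coefficient if and only if \eqref{eq:top} is negative.

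The numbers $\Cat_{k-1}\Cat_{n-k}$ are positive and invariant under $k\mapsto n+1-k$. Hence \eqref{eq:top} is negative if and only if $2\lceil j/2\rceil>n$. For odd $j$ this inequality reads $(j+1)/2>\lceil a/2\rceil$, that is, $j\geq a+1$. For even $j$ it reads $j/2>\lfloor a/2\rfloor+1$, that is, $j\geq a+3$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq1$, the poset $\D(\A^{2k,2k+1})$ is a diamond of rank $6k+3$ which avoids $K_{3,2}$. The elements $x=y_\emptyset$ and $y=y_T$ satisfy $P_{x,y}=P_{\zero,y}$, $\rho(x,y)=4k+3$, and
\[
\mu(x,y)=-\,\Cat_k^{\,2}.
\]
In particular, the Kazhdan-Lusztig polynomials of diamonds do not have nonnegative coefficients in general, and the numbers $\mu(x,y)$ are not bounded below.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:diamond} and Proposition~\ref{prop:K32}, and $P_{x,y}=P_{\zero,y}$ by \eqref{eq:Pf}. Here $L=4k+2$ and $\rho(x,y)=L+1$, so $\mu(x,y)$ is given by \eqref{eq:top} with $n=2k+1$ and $\lceil j/2\rceil=k+1$. By symmetry all terms cancel except the middle one, which contributes $-\Cat_k^{\,2}$.
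\end{proof}

\begin{corollary}
For every $d\geq3$ there is a diamond in which some $P_{x,y}$ has a negative coefficient in degree $d$. For every $m\geq1$ there is a diamond in which the coefficients of some $P_{x,y}$ change sign at least $m$ times.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ballot} we have $P_{\A^{1,0}}=1+q$ and $P_{\A^{2,3}}=1+3q+q^2-q^3$. By Corollary~\ref{cor:product}, all products of these two polynomials occur. The coefficient of $q^d$ in $(1+q)^{d-3}P_{\A^{2,3}}$ is $-1$. The polynomial $P_{\A^{2,3}}=(1+q)(1+2q-q^2)$ has a positive root, so its $m$-th power has at least $m$ sign changes by Descartes' rule.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:BCM}(3) and \cite{EW14}, none of the diamonds in Theorem~\ref{thm:main} is isomorphic to a lower Bruhat interval of a Coxeter group. Moreover, any proof of nonnegativity for Coxeter groups by means of special matchings must use a property of the Bruhat order beyond coherence and the avoidance of $K_{3,2}$.
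\end{remark}

We end with two computations made directly from \eqref{eq:recq}.

\begin{example}
$(1)$ The family $\A^{2,3}$ consists of $\{00,01,10\}$ and $\{00,01,10,11\}$. The diamond $\D(\A^{2,3})$ has rank $9$ and $2^2+2\cdot2^4+2^7=164$ elements. For $i=1,2$ we find
\[
P_{\emptyset,\{i\}}=1+q,\qquad P_{\{i\},T}=1+2q,\qquad G_{\{i\},T}=q+3q^2+q^3.
\]
Therefore
\begin{align*}
P_{\emptyset,T}+G_{\emptyset,T}&=(1+q)^5-2(1+q)(q+3q^2+q^3)\\
&=1+3q+2q^2+2q^3+3q^4+q^5.
\end{align*}
The polynomial $G_{\emptyset,T}$ is symmetric about the degree $7/2$, and $\deg P_{\emptyset,T}\leq3$. So $G_{\emptyset,T}=q^2+3q^3+3q^4+q^5$ and
\[
P_{\zero,y_T}=1+3q+q^2-q^3,
\]
in agreement with Theorem~\ref{thm:ballot}.

$(2)$ A single color is enough when $|T|=3$. Let $\A$ consist of the whole cube $\{0,1\}^3$, so that $c(S)=2^{|S|}$. We index $P$ and $G$ by the sizes of the two subsets. Then
\begin{gather*}
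P_{0,1}=1,\qquad P_{1,2}=P_{0,2}=1+q,\qquad P_{2,3}=1+3q+2q^2,\qquad P_{1,3}=1+4q+4q^2,\\
G_{2,3}=q+4q^2+4q^3+q^4,\qquad G_{1,3}=q^2+4q^3+5q^4+4q^5+q^6.
\end{gather*}
Hence
\begin{align*}
P_{0,3}+G_{0,3}&=(1+q)^7-3P_{0,2}G_{2,3}-3P_{0,1}G_{1,3}\\
&=1+4q+3q^2-q^3+5q^4+6q^5+4q^6+q^7.
\end{align*}
As $G_{0,3}$ is symmetric about the degree $5$, we obtain
\[
P_{\zero,y_T}=1+4q+3q^2-2q^3+q^4.
\]
Here a negative coefficient is followed by a positive one.
\end{example}

\end{document}
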